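\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*)}

\newcommand{\Tricat}{\mathrm{Tricat}}
\newcommand{\GrayCat}{\mathrm{GrayCat}}
\newcommand{\Bicats}{\mathrm{Bicat}_s}
\newcommand{\MonBicat}{\mathrm{MonBicat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fii}{\mathfrak i}

\title{A Quillen model structure for tricategories}
\author{Claude}
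\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Lack's conjecture on the homotopy theory of tricategories. The category of algebraic tricategories and strict functors carries a cofibrantly generated model structure whose weak equivalences are the triequivalences, and the inclusion of Gray-categories is a Quillen equivalence.

The proof has two parts. We first show that a cofibrant tricategory is triequivalent to the Gray-category obtained by forcing its constraints to be identities. We then use this to build a path object for every tricategory, cofibrant or not. Analogous statements hold for monoidal bicategories and Gray monoids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The functors between weak higher categories that occur in practice preserve composition only up to equivalence. Limits, colimits and presentations, on the other hand, are available only for the functors that preserve everything strictly. A model structure on the category of strict functors reconciles these two facts, as it tells us which strict constructions are invariant under equivalence.

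In dimension two, this was achieved by Lack \cite{Lack2Cat,LackBicat}. Both $2$-categories and bicategories form model categories whose weak equivalences are the biequivalences. The inclusion of the former into the latter is a Quillen equivalence, and this is the homotopical form of the coherence theorem for bicategories.

In dimension three, Gordon, Power, and Street \cite{GPS} show that every tricategory is triequivalent to a Gray-category, and Lack \cite{LackGray} constructs a model structure on the category $\GrayCat$ of Gray-categories. In \cite[\S 7]{LackGray}, he conjectures that it extends, with the same definitions of weak equivalence and fibration, to the category $\Tricat$ of Gurski's algebraic tricategories \cite{Gurski} and strict functors. He conjectures further that the inclusion $\GrayCat\to\Tricat$ is a Quillen equivalence. The aim of this paper is to prove both statements.

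Several results point in this direction. Garner \cite{Garner} identifies the expected cofibrations, and describes trihomomorphisms by strict functors out of a cofibrant replacement. Ferrer \cite{Ferrer} shows that the homotopy category of $\GrayCat$ is equivalent to a category of tricategories and classes of \emph{weak} functors. For Grothendieck's weak groupoids, Lanari \cite{Lanari} obtains a semi-model structure in dimension three, and the recent preprint \cite{OpenAI} proves Henry's pushout conjecture for cellular objects, and the homotopy hypothesis, in all dimensions. For Batanin--Leinster weak $\omega$-categories, Fujii, Hoshino, and Maehara \cite{FHM} characterize the expected fibrations by a lifting property. To our knowledge, no model or semi-model structure on $\Tricat$ has appeared.

Our first main result, Theorem \ref{thm:MS}, provides one.

\begin{theoremA}
There is a cofibrantly generated model structure on $\Tricat$ in which the weak equivalences are the strict triequivalences, and the fibrations are the strict functors that lift equivalences in every dimension. Every tricategory is fibrant.
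\end{theoremA}

We use Quillen's path object argument, as in the work of Moser, Sarazola, and Verdugo \cite{MSV} on strict and weak double categories. They study a weak double category $\mathbb A$ through two bicategories: $\mathbf H\mathbb A$, on the objects, and $\mathcal V\mathbb A$, on the vertical morphisms. As every object is fibrant, they reduce the existence of their model structure to the construction of a path object of equivalences. They then compare the weak and strict theories by studying the free strictification of cofibrant objects.

Two new difficulties arise for tricategories. The first concerns strictification. The left adjoint $S\colon\Tricat\to\GrayCat$ of the inclusion identifies both $1$-cells and $2$-cells, and in general it destroys information. Gurski's coherence theorem says that it does not for tricategories that are free on a category-enriched $2$-graph. We need this for generators whose boundaries are arbitrary composites; see Theorem \ref{thm:coherence}.

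\begin{theoremA}
For every cofibrant tricategory $T$, the unit $T\to ST$ is a trivial fibration. In particular, a tricategory presented by generating cells and relations between $3$-cells is triequivalent to the Gray-category with the corresponding presentation.
\end{theoremA}

The second difficulty is that a path object $PT$ needs a \emph{strict} functor $T\to PT$ picking out the constant paths. In the usual construction by cylinders, a composite of constant cylinders is constant only up to isomorphism. Our remedy has an analogue in the pair $(\mathbf H\mathbb A,\mathcal V\mathbb A)$. There, the identities of the second direction are part of the structure, and the functor $\mathbf H\mathbb A\to\mathcal V\mathbb A$ that they define is strict even though composition is weak. We treat cylinders as a second direction, whose identities are adjoined as a separate kind of cell. Swan \cite{Swan} marks constant paths for a similar purpose in cubical models of type theory. The operations on cylinders are then chosen by contractibility, following the strategy of Lanari \cite{Lanari}, and Theorem B supplies the contractibility.

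Theorems A and B give the second half of the conjecture, and its one-object version.

\begin{theoremA}
The inclusion $\GrayCat\to\Tricat$ is the right adjoint of a Quillen equivalence.
\end{theoremA}

\begin{theoremA}
The category of monoidal bicategories and strict monoidal functors has a model structure right-induced from Lack's model structure on bicategories, and the inclusion of Gray monoids is the right adjoint of a Quillen equivalence.
\end{theoremA}

\section{Tricategorical preliminaries}\label{sec:prelim}

In this section, we isolate the features of Gurski's definition that we use, and state the coherence theorems on which we rely. We never need the explicit form of the tricategory axioms.

\begin{notation}
All globular sets have cells of dimensions $0$ to $3$. We write $D_k$ for the $k$-globe, $\partial D_k$ for its boundary, and $\partial D_4$ for a parallel pair of $3$-cells. A globular map $f$ is \textbf{full} if it is surjective on objects and, for all parallel cells $x,y$ of dimension at most $2$, every cell $fx\to fy$ is the image of a cell $x\to y$. It is \textbf{faithful} if it is injective on each set of parallel $3$-cells.
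\end{notation}

A \textbf{tricategory} \cite[Chapter 4]{Gurski} consists of objects, hom bicategories, composition and unit pseudo functors $\otimes$ and $I$, adjoint equivalences $\fa,\fl,\fr$, and four invertible modifications, subject to three axioms. Unpacked, it is a globular set with the following operations.
\begin{rome}
\item In dimension $1$: the units $I_x$ and the composites $v\otimes u$.
\item In dimension $2$: the identities $1_u$, the composites $\beta\circ\alpha$ and $\beta\otimes\alpha$, the image $\fii_x\colon I_x\to I_x$ of the identity under the unit pseudo functor, and the components of $\fa,\fl,\fr$ and of their adjoint inverses.
\item In dimension $3$: identities, the three compositions of $3$-cells, and the \emph{constraint cells} together with their inverses. Constraint cells take no $3$-cells as inputs, and are natural in their $2$-cell inputs.
\end{rome}

\begin{rmk}\label{rmk:shape}
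This presentation has two properties.
\begin{enumerate}[label=(p\arabic*)]
\item An operation $\omega$ of dimension $k$ is defined on all diagrams of a fixed shape $A$, which is a finite globular set of dimension at most $k$. Its source and target are terms in the operations of dimension less than $k$.
\item Every axiom is an equation between two $3$-dimensional terms with the same source term and the same target term.
\end{enumerate}
Call a globular set with these operations, but no axioms, a \emph{magma}. By (p2), a magma with a faithful homomorphism to a tricategory is a tricategory.
\end{rmk}

\begin{notation}
A \textbf{strict functor} is a globular map preserving all operations. The category $\Tricat$ of tricategories and strict functors is locally finitely presentable. We write $FA$ for the free tricategory and $[A]$ for the free strict $3$-category on a globular set $A$.
\end{notation}

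We regard a Gray-category as a tricategory by setting $\beta\otimes\alpha=(\beta\otimes 1)\circ(1\otimes\alpha)$; the opposite convention is treated symmetrically. The $2$-cells $\fii,\fa,\fl,\fr$ and their adjoint inverses are then identities. So are all constraint cells except for the compositors
\begin{equation}\label{eq:compositor}
(\beta'\otimes\alpha')\circ(\beta\otimes\alpha)\longrightarrow(\beta'\circ\beta)\otimes(\alpha'\circ\alpha).
\end{equation}
These are given by the interchanger of $\alpha'$ and $\beta$, and are identities whenever $\alpha'$ or $\beta$ is. In this way $\GrayCat$ is a full reflective subcategory of $\Tricat$, closed under subtricategories. We write $S$ for the reflection and $\eta\colon T\to ST$ for the unit.

\begin{defn}
Write $u\cdot v$ for $u\otimes v$ in the case of $1$-cells, and for $u\circ v$ in the case of $2$-cells. A \textbf{witness} for a $3$-cell is an inverse. A \textbf{witness} for a $1$- or $2$-cell $u\colon x\to y$ consists of cells $v,w\colon y\to x$, cells $\epsilon\colon u\cdot v\to 1_y$ and $\delta\colon w\cdot u\to 1_x$, and witnesses for $\epsilon$ and $\delta$. A cell is an \textbf{equivalence} if it has a witness.
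\end{defn}

These are the invertible $3$-cells, the equivalences in the hom bicategories, and the biequivalences. We use the standard fact that whiskering by an equivalence of dimension $1$ is a biequivalence of hom bicategories, and whiskering by an equivalence of dimension $2$ is an equivalence of hom categories.

Say that a tricategory has \emph{normal units} if $\fii_x=1_{I_x}$ and the unit constraint $\iota_x\colon 1_{I_x}\to\fii_x$ is an identity. This is the convention of \cite{Garner}, and it holds in Gray-categories.

\begin{thm}\label{thm:known}
\leavevmode
\begin{rome}
\item \textup{(\cite{GPS}, \cite[Chapter 10]{Gurski})} Every tricategory admits a trihomomorphism to a Gray-category which is a triequivalence, and in particular faithful.
\item \textup{(\cite[Chapter 10]{Gurski})} Let $X$ be a graph. The strict functor from $FX$ to the free category on $X$, seen as a tricategory with only identity $2$- and $3$-cells, is a triequivalence.
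\item \textup{(\cite[\S\S 3--4]{Garner})} Let $T$ have normal units. There is a full and faithful strict functor $\varepsilon\colon QT\to T$, bijective on objects, with a section $\sigma$ of globular sets and the following property. For every trihomomorphism $\varphi\colon T\to U$, where $U$ has normal units, there is a strict functor $\psi\colon QT\to U$ such that $\psi\sigma$ and $\varphi$ agree on objects and $1$-cells, and induce naturally isomorphic functors on each category of $2$-cells and $3$-cells.
\end{rome}
\end{thm}

Part (iii) is what we need of Garner's comparison between trihomomorphisms $T\to U$ and strict functors $QT\to U$.

\section{Model structure for tricategories}\label{sec:MS}

We introduce the weak equivalences and fibrations in Section \ref{subsec:classes}. In Section \ref{subsec:construct}, we give generating sets and deduce the model structure from the existence of path objects.

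\subsection{Triequivalences and fibrations}\label{subsec:classes}

\begin{defn}
A strict functor $f\colon T\to U$ is a \textbf{triequivalence} if
\begin{enumerate}[label=(te\arabic*)]
\item for every object $y$ of $U$, there is an object $x$ of $T$ and an equivalence $y\to fx$, and
\item every induced functor $T(x,x')\to U(fx,fx')$ is a biequivalence.
\end{enumerate}
It is a \textbf{fibration} if, for every cell $y$ of $T$ of dimension at most $2$ and every equivalence $v\colon x'\to fy$, there is an equivalence $u\colon x\to y$ with $fu=v$. It is a \textbf{trivial fibration} if it is full and faithful, and a \textbf{cofibration} if it has the left lifting property with respect to trivial fibrations.
\end{defn}

Thus a fibration is a Lack fibration on hom bicategories which also lifts biequivalences. These are the classes in Lack's conjecture.

\begin{thm}[\cite{LackGray}]\label{thm:Lack}
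There is a model structure on $\GrayCat$ whose weak equivalences and fibrations are the Gray-functors that are triequivalences and fibrations, respectively.
\end{thm}

\begin{lemma}\label{lem:basic}
Triequivalences satisfy $2$-out-of-$3$ and are closed under retracts. Trivial fibrations reflect equivalences, and they are exactly the fibrations that are triequivalences.
\end{lemma}

\begin{proof}
Strict functors preserve equivalences, which gives closure under composition and retracts. A functor satisfying (te2) reflects equivalences, by lifting a witness up to equivalence, one dimension at a time. It follows that if $g$ and $gf$ are triequivalences, then so is $f$.

Suppose that $f$ and $gf$ are triequivalences. Then $g$ satisfies (te1), and it satisfies (te2) at objects in the image of $f$. Every object is equivalent to one of these, and $g$ commutes with whiskering by the equivalences involved. Hence $g$ satisfies (te2).

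A trivial fibration is a triequivalence. It is a fibration, since it is full and reflects equivalences. Conversely, let $f$ be a fibration and a triequivalence. It is full and faithful on $3$-cells. Given an object $v$, or a cell $v\colon fx\to fy$ of dimension $1$ or $2$, there is an equivalence $v\to fu$ with $u$ an object or a cell $x\to y$. The source of a lift of this equivalence is the required preimage of $v$.
\end{proof}

\subsection{Constructing the model structure for $\Tricat$}\label{subsec:construct}

\begin{notation}
Let $\mathcal I$ consist of the maps $F\partial D_k\to FD_k$ for $0\le k\le 3$, and the folding map $F\partial D_4\to FD_3$. For $1\le k\le 3$, let $E_k$ be the tricategory freely generated by a $k$-cell with a witness, and let $j_k\colon FD_{k-1}\to E_k$ pick out the target of that cell. We set $\mathcal J=\{j_1,j_2,j_3\}$.
\end{notation}

The trivial fibrations are the maps with the right lifting property with respect to $\mathcal I$. The next result is a tricategorical version of the main theorem of \cite{FHM}.

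\begin{prop}\label{prop:J}
A strict functor is a fibration if and only if it has the right lifting property with respect to $\mathcal J$.
\end{prop}

\begin{proof}
The lifting property clearly implies that $f$ is a fibration. For the converse, let $f$ be a fibration and let $u$ be an equivalence of dimension $k$ in its domain. It suffices to show that every witness for $fu$ is the image of a witness for $u$. We argue by descending induction on $k$; the case $k=3$ is clear.

Let $k\le2$, and let $\epsilon\colon fu\cdot v\to 1$ be part of the given witness. Choose an equivalence $\epsilon_0\colon u\cdot v_0\to 1$. Whiskering by $fu$ is a biequivalence if $k=1$, and an equivalence of categories if $k=2$. Hence there is an equivalence $\theta\colon v\to fv_0$ such that the composite of $fu\cdot\theta$ and $f\epsilon_0$ is isomorphic to $\epsilon$ if $k=1$, and equal to $\epsilon$ if $k=2$.

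Lift $\theta$ to an equivalence $\tilde\theta\colon\tilde v\to v_0$, and compose $u\cdot\tilde\theta$ with $\epsilon_0$. If $k=1$, also lift the remaining invertible $3$-cell. In both cases we obtain an equivalence $\tilde\epsilon\colon u\cdot\tilde v\to1$ with $f\tilde\epsilon=\epsilon$. By induction, the witness for $\epsilon$ lifts to one for $\tilde\epsilon$. The other half of the witness is treated in the same way.
\end{proof}

We now state the existence of path objects. Its proof occupies Sections \ref{sec:cofibrant} and \ref{sec:path}, which do not use Theorem \ref{thm:MS}.

\begin{prop}\label{prop:path}
For every tricategory $T$, the diagonal factors as
\[ T\xrightarrow{\ r\ }PT\xrightarrow{(d_0,d_1)}T\times T \]
in $\Tricat$, where $(d_0,d_1)$ is a fibration and $d_0$ is a trivial fibration.
\end{prop}

\begin{thm}\label{thm:MS}
There is a model structure on $\Tricat$ whose weak equivalences, fibrations, and cofibrations are the ones defined above. It is cofibrantly generated by $\mathcal I$ and $\mathcal J$. Every object is fibrant; in particular, the model structure is right proper.
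\end{thm}

\begin{proof}
Identities are equivalences, so every map to the terminal tricategory is a fibration. By Lemma \ref{lem:basic}, Proposition \ref{prop:J}, and the recognition theorem \cite[Theorem 2.1.19]{Hovey}, it remains to show that every relative $\mathcal J$-cell complex $j\colon T\to U$ is a triequivalence. We use Quillen's path object argument, as in \cite[\S 3]{MSV}.

Let $N$ be the pullback of $d_0\colon PU\to U$ along $j$, and factor $j$ as
\[ T\xrightarrow{(\id,\,rj)}N\xrightarrow{\ d_1\ }U. \]
The first map is a section of the trivial fibration $N\to T$, so it is a triequivalence. The second is the composite of a pullback $N\to T\times U$ of $(d_0,d_1)$ and the projection $T\times U\to U$, so it is a fibration. As $j$ lifts against this fibration, it is a retract of the first map.
\end{proof}

\section{Cofibrant tricategories and strictification}\label{sec:cofibrant}

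The purpose of this section is to prove the following coherence theorem. We show faithfulness in Section \ref{subsec:faithful} and fullness in Section \ref{subsec:full}. In Section \ref{subsec:anodyne}, we draw the consequences needed for path objects.

\begin{thm}\label{thm:coherence}
If $T$ is cofibrant, then $\eta\colon T\to ST$ is a trivial fibration.
\end{thm}

\begin{rmk}
Cofibrancy cannot be dropped. Consider a skeletal monoidal groupoid with a non-identity associator, seen as a tricategory with one object and only identity $3$-cells. The unit identifies this associator with an identity, so it is not a triequivalence.
\end{rmk}

\subsection{Faithfulness of the unit}\label{subsec:faithful}

To apply Garner's theorem, we first normalize units.

\begin{lemma}\label{lem:normal}
For every tricategory $T$, there are trivial fibrations $T\leftarrow M\to T'$ such that $T'$ has normal units.
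\end{lemma}

\begin{proof}
Let $M$ have the objects and $1$-cells of $T$. Its $2$-cells are the invertible $3$-cells $\alpha'\to\alpha$ of $T$, and its $3$-cells are the commutative squares between them. Taking domains and codomains gives full and faithful globular maps $p',p\colon M\to T$.

The operations of dimension $1$ in $M$ are those of $T$. On $2$-cells of $M$, the operations $\circ$ and $\otimes$ are those of $T$ on $3$-cells, and $\fii_x$ is given by $\iota_x\colon1_{I_x}\to\fii_x$. The other operations of dimension $2$ take only $1$-cells as inputs, and are given by identity $3$-cells. Each operation of dimension $3$ lifts uniquely along $p$. By Remark \ref{rmk:shape}, $M$ is a tricategory, and $p$ is strict.

We claim that $p'(\omega(x))$ depends only on $p'x$, for every operation $\omega$ and every input $x$. This is clear in dimensions $1$ and $2$. It holds for identities and compositions of $3$-cells by functoriality. If $\omega$ is a constraint cell, then by naturality $p'(\omega(x))$ is the cell $\omega(p'x)$ of $T$, conjugated by the isomorphisms that insert $\iota$ at each occurrence of $\fii$ in its source and target terms. This proves the claim.

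The operations therefore descend along $p'$ to a magma $T'$. It satisfies the axioms, because $p'$ has a globular section. It has normal units by construction.
\end{proof}

\begin{prop}\label{prop:faithful}
If $T$ is cofibrant, then $\eta\colon T\to ST$ is faithful.
\end{prop}

\begin{proof}
Every strict functor from $T$ to a Gray-category factors through $\eta$, so it suffices to find a faithful one. A section of the trivial fibration $M\to T$ of Lemma \ref{lem:normal} gives a faithful strict functor $T\to T'$. It lifts along $\varepsilon\colon QT'\to T'$, and the lift is again faithful.

Choose a faithful trihomomorphism $\varphi\colon T'\to G$ to a Gray-category, and let $\psi\colon QT'\to G$ be as in Theorem \ref{thm:known}(iii). Then $\psi\sigma$ is faithful, and we show that $\psi$ is too.

Consider the $3$-cells between two $2$-cells $\alpha,\beta\colon u\to v$ of $QT'$. Since $\varepsilon$ is a trivial fibration, there are equivalences $\sigma\varepsilon u\to u$ and $v\to\sigma\varepsilon v$. Whiskering by them is an equivalence of categories and commutes with $\psi$, so we may assume that $u$ and $v$ are in the image of $\sigma$. Composing with invertible $3$-cells $\sigma\varepsilon\alpha\to\alpha$ and $\beta\to\sigma\varepsilon\beta$, we may assume the same of $\alpha$ and $\beta$. Then every $3$-cell $\alpha\to\beta$ is in the image of $\sigma$, because $\varepsilon$ is faithful. Hence $\psi$ is injective on these $3$-cells.
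\end{proof}

\subsection{Fullness of the unit}\label{subsec:full}

Call a cell of $T$ \emph{neutral} if $\eta$ sends it to an identity. For parallel $2$-cells, write $\alpha\approx\beta$ if there is a neutral invertible $3$-cell $\alpha\to\beta$. This is an equivalence relation, and it is preserved by $\circ$ and $\otimes$.

\begin{lemma}\label{lem:fibres}
Let $T$ be an $\mathcal I$-cell complex. Then
\begin{rome}
\item $\eta$ is injective on objects,
\item if $u,v$ are $1$-cells with $\eta u=\eta v$, there is a neutral $2$-cell $u\to v$, and
\item if $\alpha,\beta$ are parallel $2$-cells with $\eta\alpha=\eta\beta$, then $\alpha\approx\beta$.
\end{rome}
\end{lemma}

\begin{proof}
The objects and $1$-cells of a tricategory form a \emph{compositional graph}, that is, a graph with units and composites subject to no axioms. This functor to compositional graphs has a right adjoint, which adds exactly one cell between each parallel pair in dimensions $2$ and $3$. It therefore preserves colimits, and it sends $FA$ to the free compositional graph on the underlying graph of $A$. Consequently, if $X$ is the graph of attached $0$- and $1$-cells of $T$, then $FX\to T$ is bijective on objects and $1$-cells. Write $|u|$ for the path in $X$ underlying a $1$-cell $u$.

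Call a $2$-cell of $T$ \emph{structural} if it comes from $FX$. As $SFX$ is the free category on $X$, all $2$- and $3$-cells coming from $FX$ are neutral. By Theorem \ref{thm:known}(ii), there is a structural $2$-cell $u\to v$ exactly when $|u|=|v|$, and any two such are related by $\approx$.

All constraint cells of $T$ other than the compositors \eqref{eq:compositor} are neutral. A compositor is neutral whenever $\alpha'$ or $\beta$ is. In particular,
\begin{align}
\beta\otimes\alpha&\approx(\beta\otimes1)\circ(1\otimes\alpha)&&\text{for all $\alpha,\beta$,}\label{eq:one}\\
\beta\otimes\alpha&\approx(1\otimes\alpha)\circ(\beta\otimes1)&&\text{if $\alpha$ or $\beta$ is neutral.}\label{eq:two}
\end{align}

We now build a sesquicategory $K$ on the free category on $X$. For objects $x,y$, the $1$-cells $x\to y$ of $T$ and the $\approx$-classes of $2$-cells form a category $H(x,y)$. Its structural morphisms form a subgroupoid, with exactly one morphism $u\to v$ when $|u|=|v|$. Collapsing this subgroupoid gives a category $K(x,y)$, whose objects are the paths from $x$ to $y$, and a fully faithful functor $H(x,y)\to K(x,y)$. Explicitly, two morphisms of $H(x,y)$ are identified when they differ by composition with structural morphisms.

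For a $1$-cell $t$, the assignments $1_t\otimes-$ and $-\otimes1_t$ are functors on the categories $H$, since the relevant compositors are neutral. They preserve structural morphisms, so they descend to $K$. There they depend only on $|t|$, by \eqref{eq:one} and \eqref{eq:two} applied to a structural $2$-cell $t\to t'$. The naturality $3$-cells of $\fa,\fl,\fr$ are neutral, and $1_t\otimes1_s\approx1_{t\otimes s}$ and $\fii_x\approx 1_{I_x}$. It follows that the left and right actions of paths on $K$ are associative and unital, and commute with each other. Thus $K$ is a sesquicategory.

Make $K$ into a Gray-category by adding exactly one $3$-cell between each pair of parallel $2$-cells. Let $q\colon T\to K$ be the identity on objects, send $u$ to $|u|$, and send a $2$-cell to its class. It preserves $\circ$, it sends structural $2$-cells to identities, and it preserves $\otimes$ by \eqref{eq:one}. The operations of dimension $3$ are preserved automatically. Hence $q$ is a strict functor, and it factors through $\eta$.

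This gives (i). If $\eta u=\eta v$, then $|u|=|v|$, which gives (ii). If $\eta\alpha=\eta\beta$, then $q\alpha=q\beta$, and (iii) follows because $H(x,y)\to K(x,y)$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coherence}]
Trivial fibrations are closed under retracts, so we may assume that $T$ is an $\mathcal I$-cell complex. By Proposition \ref{prop:faithful}, it remains to prove that $\eta$ is full. We first show the following.
\begin{enumerate}
\item[$(*)$] Let $\theta$ be a $k$-cell of $T$, with $k\ge1$. Let $x,y$ be parallel $(k-1)$-cells of $T$ such that $\eta\theta\colon\eta x\to\eta y$. Then there is a cell $x\to y$ with image $\eta\theta$.
\end{enumerate}
For $k=1$, this is Lemma \ref{lem:fibres}(i). For $k=2$, compose $\theta$ on both sides with the neutral $2$-cells given by (ii). For $k=3$, first whisker $\theta$ with neutral $2$-cells so that its source and target become parallel to $x$ and $y$. Then compose with the neutral $3$-cells given by (iii). These modifications do not change $\eta\theta$, since the hom bicategories of $ST$ are strict.

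By $(*)$, a diagram $A\to ST$ whose cells all lie in the image of $\eta$ lifts to $T$, one dimension at a time. By (p1), the image of $\eta$ is therefore closed under all operations. It is then a Gray-subcategory through which $\eta$ factors, so it is all of $ST$ by the universal property of $\eta$. Together with $(*)$, this shows that $\eta$ is full.
\end{proof}

\subsection{Anodyne maps}\label{subsec:anodyne}

Call a map \textbf{anodyne} if it is a cofibration between cofibrant tricategories and a triequivalence.

\begin{cor}\label{cor:anodyne}
The maps $j_k$ are anodyne. Anodyne maps are closed under composition, and under pushout along maps with cofibrant target.
\end{cor}

\begin{proof}
The inclusion of $\GrayCat$ preserves fibrations and trivial fibrations. By adjunction, $S$ preserves cofibrations, and each $Sj_k$ is a trivial cofibration for the model structure of Theorem \ref{thm:Lack}. Each $j_k$ is a cofibration by Lemma \ref{lem:basic} and Proposition \ref{prop:J}.

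By Theorem \ref{thm:coherence}, a cofibration $j$ with cofibrant domain is anodyne if and only if $Sj$ is a trivial cofibration. The result follows, as $S$ preserves pushouts.
\end{proof}

\begin{cor}\label{cor:contractible}
Let $A$ be a finite globular set. Every triequivalence with target $[A]$ is a trivial fibration, and the canonical map $FA\to[A]$ is one.
\end{cor}

\begin{proof}
Count the $k$-dimensional generators occurring in a $k$-cell of $[A]$. This number is additive under composition, and vanishes only on identities. By descending induction on $k$, the only equivalences in $[A]$ are identities. Hence every strict functor to $[A]$ is a fibration, which gives the first claim.

The Gray-category $SFA$ is free on $A$. Its hom $2$-categories are the coproducts, over sequences of objects, of Gray tensor products of the free $2$-categories on the homs of $A$. Those of $[A]$ are given by the same formula with cartesian products. The comparison from the Gray tensor product to the cartesian product is a biequivalence \cite{Lack2Cat}. So $SFA\to[A]$ is a triequivalence, and we conclude by Theorem \ref{thm:coherence}, as $FA$ is cofibrant.
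\end{proof}

\section{Path objects}\label{sec:path}

We now prove Proposition \ref{prop:path}. A cell of $PT$ will be a cylinder in $T$, together with a \emph{type} recording which of its faces are formally constant. We construct the universal cylinders in Section \ref{subsec:cyl}, define their operations in Section \ref{subsec:ops}, and check the lifting properties in Section \ref{subsec:lift}.

\subsection{Universal cylinders}\label{subsec:cyl}

\begin{defn}
The globular set $Z$ of \textbf{types} is defined by induction on dimension. It has \textbf{formal} types $c_0$, $c_1\colon c_0\to c_0$, and $c_2\colon c_1\to c_1$. All other types are \textbf{general}. There is one general type of dimension $0$ and, for $1\le k\le3$, exactly one general type $z'\to z''$ for each parallel pair $(z',z'')$ of types of dimension $k-1$. We write $c_3$ for the unique type $c_2\to c_2$.
\end{defn}

We make $Z$ into a magma as follows. An operation of dimension $k\le 2$ applied to a diagram of formal types gives $c_k$. In all other cases, an operation gives the general type with the required boundary.

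To each type $z$ of dimension $k$ we attach a tricategory $C(z)$, functorially in the source and target maps of $Z$. It comes with compatible maps
\[ e_0,e_1\colon FD_k\to C(z),\qquad \pi\colon C(z)\to[D_k], \]
such that $\pi e_0$ and $\pi e_1$ are the canonical map. For a finite globular set $A$ and a map $\tau\colon A\to Z$, we then put
\[ C(A,\tau)=\operatorname{colim}_{a\in A}C(\tau a), \]
with induced maps $e_0,e_1\colon FA\to C(A,\tau)$ and $\pi\colon C(A,\tau)\to[A]$. When $\tau\colon\partial D_k\to Z$ is the boundary of $z$, we write $C(\partial z)$ for this colimit.

The construction is by induction on $k$. Given $z$, form the pushouts
\[ M(z)=FD_k\sqcup_{F\partial D_k}C(\partial z),\qquad L(z)=M(z)\sqcup_{F\partial D_k}FD_k, \]
using $e_0$ for the first and $e_1$ for the second. If $z=c_k$, put $C(z)=FD_k$ and $e_0=e_1=\id$. Otherwise, use the small object argument to factor the induced map $L(z)\to[D_k]$ as
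\[ L(z)\longrightarrow C(z)\xrightarrow{\ \pi\ }[D_k], \]
a cofibration followed by a trivial fibration.

Note that $L(z)\to C(z)$ is a cofibration for every general type; for $c_3$, it is the folding map in $\mathcal I$. Note also that $\pi\colon C(z)\to[D_k]$ is a trivial fibration for every type, by Corollary \ref{cor:contractible} in the case $z=c_k$.

\begin{lemma}\label{lem:cyl}
The maps $M(z)\to C(z)$ and $e_0\colon FA\to C(A,\tau)$ are anodyne. The maps $M(z)\to[D_k]$ and $\pi\colon C(A,\tau)\to[A]$ are trivial fibrations.
\end{lemma}

\begin{proof}
Let $A'$ run through a filtration of $A$ that adds one cell at a time. The objects $FA\sqcup_{FA'}C(A',\tau)$ exhibit $e_0$ as a finite composite of pushouts of the maps $M(\tau a)\to C(\tau a)$. By Corollary \ref{cor:anodyne}, $e_0$ is anodyne as soon as these maps are.

We show that $M(z)\to C(z)$ is anodyne by induction on $k=\dim z$. It is an isomorphism if $z=c_k$. Otherwise, it is a composite of cofibrations $M(z)\to L(z)\to C(z)$. By induction, $F\partial D_k\to C(\partial z)$ is anodyne, and hence so is its pushout $FD_k\to M(z)$. The maps from $FD_k$ and $C(z)$ to $[D_k]$ are triequivalences, so we conclude by $2$-out-of-$3$.

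The last statement follows from $2$-out-of-$3$ and Corollary \ref{cor:contractible}.
\end{proof}

\subsection{The tricategory of cylinders}\label{subsec:ops}

\begin{defn}
Let $T$ be a tricategory. The globular set $PT$ has
\begin{rome}
\item as $k$-cells, for $k\le2$, the pairs of a type $z$ of dimension $k$ and a strict functor $C(z)\to T$, and
\item as $3$-cells, the pairs of a type $z$ of dimension $3$ and a strict functor $L(z)\to T$ that admits an extension to $C(z)$.
\end{rome}
Sources and targets are given by restriction. Restriction along $e_0$ and $e_1$ defines $d_0,d_1\colon PT\to T$. The map $r\colon T\to PT$ sends a $k$-cell $y$ to $(c_k,y)$.
\end{defn}

This is functorial in $T$, and $d_0r=d_1r=\id$. A $3$-cell of $PT$ is determined by its source, its target, and its images under $d_0$ and $d_1$. In other words, $(d_0,d_1)$ is faithful.

For $\tau\colon A\to Z$, there is a tautological diagram $u_\tau\colon A\to PC(A,\tau)$. Every diagram $x\colon A\to PT$ of type $\tau$ equals $P(\hat x)u_\tau$ for some strict functor $\hat x\colon C(A,\tau)\to T$, and $\hat x$ is unique if $A$ has no $3$-cells. Finally, for a strict $3$-category $B$, there is a globular map
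\[ \rho\colon Z\times B\to PB, \]
which sends $(z,b)$ to the cell given by the composite $b\pi\colon C(z)\to[D_k]\to B$.

\begin{prop}\label{prop:ops}
There is a tricategory structure on $PT$ for which $d_0$, $d_1$, and $r$ are strict functors.
\end{prop}

\begin{proof}
We define the operations by induction on their dimension $k$. For those of dimension at most $2$, we ensure that they are natural in $T$, and are preserved by $d_0$, $d_1$, $r$, $\rho$, and the projection $PT\to Z$.

Let $\omega$ be an operation of dimension $k$ and shape $A$. We also write $\omega\colon FD_k\to FA$ for its value on the generic diagram, and $b$ for the image of this cell in $[A]$. Fix $\tau\colon A\to Z$, and put $z=\omega(\tau)$.

By (p1) and the induction hypothesis, the source and target terms of $\omega$ can be evaluated at $u_\tau$. This gives a parallel pair in $PC(A,\tau)$, that is, a map $C(\partial z)\to C(A,\tau)$. Since $d_0$ and $d_1$ preserve these terms, it combines with $e_0\omega$ and $e_1\omega$ to a map
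\[ \ell\colon L(z)\to C(A,\tau). \]
The diagram $P(\pi)u_\tau$ is the image under $\rho$ of $\tau$ and the generic diagram in $[A]$. As $P(\pi)$ and $\rho$ preserve the source and target terms, $\pi\ell$ is the restriction of $b\pi\colon C(z)\to[A]$ to $L(z)$.

We choose a map $\chi\colon C(z)\to C(A,\tau)$ which extends $\ell$ and satisfies $\pi\chi=b\pi$, as follows.
\begin{itemize}
\item If $z$ is general, then $L(z)\to C(z)$ is a cofibration, and $\pi\colon C(A,\tau)\to[A]$ is a trivial fibration by Lemma \ref{lem:cyl}. We let $\chi$ be a lift.
\item If $z$ is formal, then $\tau$ consists of formal types, so $C(A,\tau)=FA$ and $C(z)=FD_k$. We take $\chi=\omega$. It extends $\ell$ because $r$ preserves the source and target terms.
\end{itemize}

Suppose that $k\le2$. For a diagram $x\colon A\to PT$ of type $\tau$, set $\omega(x)=(z,\hat x\chi)$. This is natural in $T$ and has the correct type. As $\chi$ extends $\ell$, it has the correct boundary and is preserved by $d_0$ and $d_1$. It is preserved by $\rho$ because $\pi\chi=b\pi$, and by $r$ because of our choice in the formal case.

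Suppose that $k=3$, and set $\omega(x)=(z,\hat x\ell)$. The map $\hat x\ell$ is determined by the source and target terms evaluated at $x$, and by $\omega(d_0x)$ and $\omega(d_1x)$. It is therefore independent of the choice of $\hat x$. It extends to $C(z)$ by $\hat x\chi$, so it is a $3$-cell of $PT$. This operation is preserved by $d_0$ and $d_1$. It is then preserved by $r$, since $(d_0,d_1)$ is faithful.

Thus $PT$ is a magma with a faithful homomorphism to $T\times T$. It is a tricategory by Remark \ref{rmk:shape}.
\end{proof}

\subsection{Lifting properties}\label{subsec:lift}

\begin{proof}[Proof of Proposition \ref{prop:path}]
We first show that $d_0$ is full. A lifting problem for $d_0$ against $\partial D_k\to D_k$ is a strict functor $M(z)\to T$, where $z$ is the general type with the given boundary. By Lemma \ref{lem:cyl}, the cofibration $M(z)\to C(z)$ lifts against $M(z)\to[D_k]$, so it has a retraction. Hence the functor extends to $C(z)$.

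Next, consider two parallel $3$-cells of $PT$ with the same image under $d_0$. They have the same type $z$. Choosing extensions gives a strict functor $W\to T$, where
\[ W=C(z)\sqcup_{M(z)}C(z). \]
Each inclusion $C(z)\to W$ is anodyne, so $W\to[D_3]$ is a triequivalence. Parallel $3$-cells of $[D_3]$ are equal, and so the same is true in $W$. In particular, the two copies of the $3$-cell $e_1$ agree in $W$. Our two cells therefore have the same image under $d_1$, and are equal. This shows that $d_0$ is a trivial fibration.

It remains to show that $(d_0,d_1)$ is a fibration. Let $x$ be a $(k-1)$-cell of $PT$ of type $z$, where $1\le k\le 3$. Let $\theta_0$ and $\theta_1$ be equivalences with targets $d_0x$ and $d_1x$. It suffices to find a $k$-cell $\theta$ with target $x$ such that $d_0\theta=\theta_0$ and $d_1\theta=\theta_1$. Indeed, such a cell is an equivalence, because $d_0$ reflects equivalences.

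Let $N$ be obtained from $C(z)$ by attaching two copies of $j_k\colon FD_{k-1}\to E_k$, along $e_0$ and $e_1$. Choosing witnesses gives a strict functor $N\to T$ that classifies $x$, $\theta_0$, and $\theta_1$. By functoriality of $P$, we may assume that $T=N$, with the tautological data.

Let $b$ be the top generator of $[D_{k-1}]$. Extend $\pi$ to a map $N\to[D_{k-1}]$ by sending $\theta_0$ and $\theta_1$ to $1_b$, with the identity witness. The map $C(z)\to N$ is anodyne by Corollary \ref{cor:anodyne}. So $N\to[D_{k-1}]$ is a triequivalence, and hence a trivial fibration by Corollary \ref{cor:contractible}.

Let $z'$ be the general type with the same boundary as $z$. The boundary of $x$ and the sources of $\theta_0$ and $\theta_1$ define a map $L(z')\to N$, lying over the restriction of $b\pi$. Lifting against $N\to[D_{k-1}]$ gives a cell $x'$ parallel to $x$ and lying over $\rho(z',b)$.

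Now let $z''$ be the general type $z'\to z$. The cells $x'$, $x$, $\theta_0$, and $\theta_1$ define a map $L(z'')\to N$, lying over the restriction of $1_b\pi$. A second lift extends it to $C(z'')$, and gives the required cell $\theta\colon x'\to x$.
\end{proof}

This completes the proof of Theorem \ref{thm:MS}.

\section{Quillen equivalences with Gray-categories and Gray monoids}

We compare the model structure on $\Tricat$ with that of Theorem \ref{thm:Lack}, and then restrict to one object.

\begin{thm}\label{thm:QE}
The adjunction $S\colon\Tricat\rightleftarrows\GrayCat$, whose right adjoint is the inclusion, is a Quillen equivalence.
\end{thm}

\begin{proof}
The inclusion preserves and reflects fibrations and weak equivalences, so it is right Quillen. Every Gray-category is fibrant. By \cite[Corollary 1.3.16]{Hovey}, it suffices to know that the unit is a triequivalence at cofibrant tricategories. This is Theorem \ref{thm:coherence}.
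\end{proof}

Let $\MonBicat$ be the category of tricategories with one object and strict functors, and let $\Bicats$ be the category of bicategories and strict functors. The latter has a combinatorial model structure in which every object is fibrant \cite{LackBicat}. Gray monoids have a model structure right-induced from $2$-categories, by the monoid axiom \cite{Lack2Cat,SS}.

\begin{thm}
The model structure on $\MonBicat$ right-induced along the forgetful functor to $\Bicats$ exists. The inclusion of Gray monoids into $\MonBicat$ is the right adjoint of a Quillen equivalence.
\end{thm}

\begin{proof}
We apply the transfer theorem of \cite[\S 3]{MSV}. It concerns a right adjoint $R$ from a locally presentable category to an accessible model category whose objects are all fibrant. It states that the right-induced model structure exists if every diagonal factors as a map that $R$ sends to a weak equivalence, followed by a map that $R$ sends to a fibration.

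The forgetful functor $\MonBicat\to\Bicats$ is such a right adjoint. For $T$ with single object $*$, take the full subtricategory of $PT$ on the object $r(*)$. By Proposition \ref{prop:path}, it gives the required factorization.

The functor $S$ does not change the set of objects, as one sees by mapping to Gray-categories with terminal hom $2$-categories. It therefore restricts to a left adjoint of the inclusion of Gray monoids. This inclusion preserves and reflects fibrations and weak equivalences.

Finally, a cofibrant object $T$ of $\MonBicat$ is a cofibrant tricategory. To lift a map out of $T$ along a trivial fibration of tricategories, first lift the object, and then restrict to the endomorphism bicategories, which gives a trivial fibration in $\MonBicat$. Hence $T\to ST$ is a weak equivalence by Theorem \ref{thm:coherence}, and we conclude as in Theorem \ref{thm:QE}.
\end{proof}

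\end{document}
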